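\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\sd}{\mathrm{d}}
\newcommand{\ms}{\frac{\text{m}}{\text{s}^2}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Nuclear decay rates that change at LHC accelerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\maketitle

\begin{abstract}
We calculate how acceleration changes the decay of nuclear states just above the neutron separation energy. The calculation includes recoil and the finite lifetime, and we bound the error caused by circular, ultrarelativistic motion. The total decay rate of a known state of samarium-153 changes by more than 1 percent at $5\cdot10^{19}\ms$ and by 6 percent at $2\cdot10^{20}\ms$. The neutron emission rate of a state of cadmium-114 changes by about 9 percent at $2\cdot10^{18}\ms$. These accelerations are within the range of the LHC, and about four to five orders of magnitude below the $3.8\cdot10^{23}\ms$ previously found for a 1 percent change in the decay of thorium-229m.
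\end{abstract}

An accelerated system responds to the Minkowski vacuum differently from an inertial one. The best known example is the Unruh effect \cite{Fulling,Unruh,Crispino}. Proposals to observe it range from electron polarization in storage rings \cite{Bell} to recent schemes based on rotating atoms and cavities \cite{Janson,Peng}.

Unstable particles offer another route, since their proper lifetime depends on their acceleration \cite{Muller,Matsas}. The closely related decays in strong external fields are treated in \cite{Akhmedov,Gorsky}. For elementary particles the accelerations needed are far out of reach.

Beenakker and Venhoek lowered the requirement by turning to nuclei \cite{BV1,BV2,BV3}. For linear acceleration they found a 1 percent change at $2.07\cdot10^{26}\ms$ for tritium and at $3.8\cdot10^{23}\ms$ for thorium-229m \cite{BV3}. The latter is, to our knowledge, the lowest value obtained so far for a nuclear decay in free space. It exceeds what the LHC provides by a factor of about 1000, and what the FCC would provide by a factor of 100. They asked whether other decays could do better, and suggested that the required acceleration is proportional to the released energy $Q$.

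Here we close this gap by changing the decay product. For a slow product of mass $m$ the required acceleration scales as $Q\sqrt{Q/m}$. The best case is therefore a heavy product released with very little energy. It should also be neutral, so that it feels neither a Coulomb barrier nor the Lorentz force of the accelerator. The compound states known as slow-neutron resonances have these properties, with $Q$ of the order of an eV and $\sqrt{Q/m}\lesssim10^{-4}$.

The mechanism is familiar from other fields. The Airy-function threshold law that we use is that of the Franz--Keldysh effect \cite{Franz,Keldysh}, of negative ions in a static field \cite{Demkov,Fabrikant,Bryant}, and of point sources and point interactions in a uniform force \cite{Kramer,Cavalcanti}. Oscillations of the same origin were found for an accelerated detector in $1+1$ dimensions in \cite{BV1}. Neutron scattering from accelerating potentials \cite{Zakharov} and laser-assisted neutron capture \cite{Flambaum} have also been studied. What we add is the application to neutron emission by accelerated nuclei, explicit error bounds for the finite lifetime and for storage-ring orbits, and predictions for three benchmark states. All rates refer to the rest frame of the nucleus.

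\section{Decay rates of accelerating neutron emitters}\label{sec:rates}

We set $\hbar=c=1$, so that $10^{20}\ms$ corresponds to $2.196\cdot10^{-4}$ eV. Consider an isolated level that lies an energy $Q$ above the threshold for emitting an $s$-wave neutron. We write $m$ for the neutron mass, $M$ for the mass of the daughter nucleus and $\mu=mM/(m+M)$. At rest the level has a neutron width $\Gamma_n=w\sqrt Q$, which defines $w$, and a radiative width $\Gamma_\gamma>0$. The photons carry energies of the order of an MeV, so we treat $\Gamma_\gamma$ as a constant.

Let $c(t)$ be the survival amplitude of the level at proper acceleration $a$. We define the total rate and the neutron emission rate by
\begin{align}
\frac1{\Gamma_a}=\int_0^\infty|c(t)|^2\sd t,\qquad \Gamma^n_a=\Gamma_a-\Gamma_\gamma .
\end{align}
These definitions do not assume exponential decay. The probability of radiative decay is $\Gamma_\gamma/\Gamma_a$, so $\Gamma^n_a/\Gamma_\gamma$ is the ratio of neutron decays to radiative decays.

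We will show that the self-energy due to the neutron channel is
\begin{align}
\Sigma(E)=-\frac i2w\sqrt\varepsilon\,F\left(\frac E\varepsilon\right),\qquad \varepsilon=\left(\frac{m^2a^2}{2\mu}\right)^{1/3},\label{eq:sigma}
\end{align}
where, with all Airy functions evaluated at $-x$,
\begin{align}
F(x)=\pi\Ai'\left(\Ai'-i\Bi'\right)+\pi x\Ai\left(\Ai-i\Bi\right).\label{eq:F}
\end{align}
Define the shifted energy $E_1$, its width $\Gamma_1$ and a complex energy $z$ by
\begin{align}
E_1=Q+\re\Sigma(E_1),\qquad \Gamma_1=\Gamma_\gamma-2\im\Sigma(E_1),\qquad z=E_1+\tfrac i2\Gamma_1 .
\end{align}
Then, whenever $\kappa=0.6\,w/\sqrt\varepsilon$ is at most $0.03$,
\begin{align}
\left|\frac{\Gamma_\gamma+w\sqrt\varepsilon\,\re F(z/\varepsilon)}{\Gamma_a}-1\right|\le5\kappa^2 .\label{eq:main}
\end{align}
At rest the same holds with $\sqrt\varepsilon F(E/\varepsilon)$ replaced by $\sqrt E$ and with $\kappa=\Gamma_n/2Q$.

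\subsection{The self-energy}

In this section we work nonrelativistically in the momentarily comoving frame, with a constant force. Section~\ref{sec:circle} tests this against the relativistic orbit.

Before the decay the force $(M+m)\vec a$ acts on the whole nucleus. Afterwards the same force acts on the daughter, which carries all of the charge. The center of mass thus moves identically in both channels and drops out. With $\vec r$ the position of the neutron relative to the daughter, the remaining Hamiltonian of the open channel is
\begin{align}
h=\frac{p^2}{2\mu}+m\,\vec a\cdot\vec r .
\end{align}
This includes recoil exactly. The neutron wavelength is far larger than the nucleus, so we couple the level to this channel at $\vec r=0$, with strength $g$.

Under $h$ the momentum changes linearly in time. If it equals $\vec q$ halfway through an interval of length $t$, the accumulated phase is $q^2t/2\mu+m^2a^2t^3/24\mu$. Integration over $\vec q$ gives
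\begin{align}
\langle0|e^{-iht}|0\rangle=\left(\frac{\mu}{2\pi it}\right)^{3/2}e^{-i(\varepsilon t)^3/12}.
\end{align}
The self-energy is $-ig^2\int_0^\infty e^{iEt}\langle0|e^{-iht}|0\rangle\,\sd t$. Its divergence at $t=0$ is independent of $E$ and $a$. We absorb it into $Q$ by requiring $\Sigma(0)=0$ at rest. This gives Equation~\ref{eq:sigma}, with $w=\sqrt2g^2\mu^{3/2}/\pi$ and
\begin{align}
F(x)=\frac{e^{-3\pi i/4}}{2\sqrt\pi}\int_0^\infty u^{-3/2}\left(e^{ixu-iu^3/12}-1\right)\sd u,\qquad \im x\ge0 .\label{eq:Fint}
\end{align}
Without the cubic term the right-hand side equals $\sqrt x$, which is the result at rest.

Rotating the contour to $\arg u=-\pi/6$ and expanding in $x$ shows that $F$ is entire, with
\begin{align}
F(x)=\sum_{n\ge0}c_nx^n,\qquad c_n=\frac{12^{(2n-1)/6}}{6\sqrt\pi\,n!}\,\Gamma\left(\frac{2n-1}6\right)e^{i\pi(n-2)/3}.\label{eq:series}
\end{align}
The first coefficients are $c_0=0.21045(1+i\sqrt3)$, $c_1=0.39598(1-i\sqrt3)$ and $c_2=1/\sqrt{12}$. The others follow from $(n+1)(n+2)(n+3)c_{n+3}=(2-4n)c_n$, which is equivalent to
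\begin{align}
F'''+4xF'-2F=0 .\label{eq:ode}
\end{align}
By Airy's equation, the function in Equation~\ref{eq:F} solves Equation~\ref{eq:ode} as well. It has the same three initial coefficients, so the two functions agree. This is the known coincident Green function in a uniform field \cite{Demkov,Kramer,Cavalcanti}.

\subsection{The finite lifetime}

We first show that $|F'|\le1.2$ for $\im x\ge0$. Equation~\ref{eq:F} gives $F'=\pi\Ai(\Ai-i\Bi)$. For real $x\ge0$ we have $|\Ai|\le0.536$, while $(\Ai^2+\Bi^2)^{1/2}$ decreases with $x$ from a value below $0.711$ (section 9.8 of \cite{DLMF}). Hence $|F'|\le1.2$ there. For $x\le0$ the rotated integral gives $|F'(x)|\le|c_1|<0.8$. Finally, Equation~\ref{eq:Fint} represents $F'$ as a one-sided Fourier transform, so its values in the upper half plane are Poisson averages of its values on the real axis.

It follows that $|\Sigma'|\le\kappa$. In particular $E_1$ exists and is unique, and
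\begin{align}
|\Sigma(E)-\Sigma(E_1)|\le\kappa|E-E_1|\qquad\text{for }\im E\ge0 .\label{eq:lip}
\end{align}
At rest $E_1=Q$. Equation~\ref{eq:lip} then holds with $\kappa=\Gamma_n/2Q$, because $|\sqrt E+\sqrt Q|\ge\sqrt Q$. Note also that $\Gamma_1\ge\Gamma_\gamma$, since on the real axis $\re F$ vanishes at $-\infty$ and has derivative $\pi\Ai^2\ge0$.

To all orders in $g$, the Fourier transform of $c(t)$ is $i/D(E)$, where
\begin{align}
D(E)&=E-Q+\tfrac i2\Gamma_\gamma-\Sigma(E)=\left(E-E_1+\tfrac i2\Gamma_1\right)\left(1-r(E)\right),\\
r(E)&=\frac{\Sigma(E)-\Sigma(E_1)}{E-E_1+\frac i2\Gamma_1}.
\end{align}
The function $r$ is analytic in the upper half plane, and $|r|\le\kappa$ there by Equation~\ref{eq:lip}. Parseval's theorem gives
\begin{align}
\frac{\Gamma_1}{\Gamma_a}=\int_{-\infty}^\infty\frac{\sd E}{2\pi}\,\frac{\Gamma_1}{(E-E_1)^2+\Gamma_1^2/4}\,\frac1{|1-r(E)|^2}.
\end{align}
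The last factor differs from $1+2\re r$ by at most $(1-\kappa)^{-2}-1-2\kappa\le3.2\kappa^2$. The Lorentzian is the Poisson kernel for the point $z$, so the average of $r$ is $r(z)$.

Now put $\tilde\Gamma=\Gamma_\gamma-2\im\Sigma(z)$ and $\xi=\tilde\Gamma/\Gamma_1-1$. Then $2\re r(z)=-\xi$, and Equation~\ref{eq:lip} gives $|\xi|\le\kappa$. We conclude that
\begin{align}
\frac{\tilde\Gamma}{\Gamma_a}=(1+\xi)(1-\xi+\eta)=1-\xi^2+(1+\xi)\eta,\qquad|\eta|\le3.2\kappa^2,
\end{align}
which proves Equation~\ref{eq:main}.

\subsection{The required acceleration}

For a narrow level, $\Gamma^n_a/\Gamma_n=\re F(x)/\sqrt x$ with $x=Q/\varepsilon$. At large $x$ the asymptotic forms of the Airy functions give
\begin{align}
\frac{\Gamma_a^n}{\Gamma_n}=1-\frac{\cos\left(\frac43x^{3/2}\right)}{4x^{3/2}}+O(x^{-3}),\qquad \frac1{x^{3/2}}=\frac{ma}{\sqrt{2\mu Q^3}}.
\end{align}
The correction is of first order in $a$, whereas for thorium it is of second order. Its amplitude reaches 1 percent at $a\approx0.06\,Q\sqrt{Q/m}$, compared with $a\approx0.1\,Q$ for the photon emitted by thorium.

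Physically, the nucleus catches up with a neutron emitted in the direction of the acceleration, after a time $2x^{3/2}/Q$. The returning wave interferes with the wave then being emitted. If the level has total width $\Gamma$, Equation~\ref{eq:main} damps this interference by $\exp(-x^{3/2}\Gamma/Q)$.

As $a$ increases, the ratio $\re F(x)/\sqrt x$ passes a maximum of $1.099$ near $x=1.75$ and a minimum of $0.65$ near $x=0.3$. After that it grows as $0.21/\sqrt x\propto a^{1/3}$. As a check, in the model of polonium-210 used in \cite{BV3} the maximum falls at $5.7\cdot10^{28}\ms$. This matches the peak of about 10 percent found there numerically near the lower end of the computed range, $5.9\cdot10^{28}\ms$.

\section{Circular and relativistic motion}\label{sec:circle}

The accelerations of the LHC are centripetal, and the Lorentz factor $\gamma$ is in the thousands. We test whether this matters in the detector model of \cite{BV2,BV3}. In that model a two-level system with gap $\Delta=m+Q$ follows a prescribed worldline, and couples with strength $G$ to a scalar field of mass $m$. Recoil is neglected, so $\mu=m$, and the rate is taken to lowest order in $G$. We put $w=G^2\sqrt{2m}/2\pi$.

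Let the motion be either uniform linear acceleration, or uniform circular motion at speed $v$ with $k=\gamma v\ge100$. We show that if $\delta=\varepsilon/m\le10^{-7}$ and $x=Q/\varepsilon\le24$, then
\begin{align}
\left|\frac{\Gamma^n_a}{w\sqrt\varepsilon}-\re F(x)\right|<3\cdot10^{-4}.\label{eq:orbit}
\end{align}
Negative $Q$ is allowed. These conditions cover every prediction below.

The rate is $G^2\int e^{i\Delta\tau}W(s(\tau))\,\sd\tau$, where $W$ is the Wightman function and $s(\tau)$ is the interval between two points separated by proper time $\tau$. For the two worldlines,
\begin{align}
s=\frac2a\sinh\frac{a\tau}2\qquad\text{and}\qquad s^2=\tau^2+\frac{k^2}{\omega^2}\,q(\omega\tau),
\end{align}
where $\omega=a/k$ and $q(y)=y^2-2+2\cos y$. The first case is the one used in \cite{BV3}.

Substituting $E=m+t/(is)$ in $W(s)=\frac1{4\pi^2}\int_m^\infty\sqrt{E^2-m^2}\,e^{-iEs}\sd E$ gives, for $s>0$,
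\begin{align}
G^2W(s)=\frac{w\,e^{-ims}\rho(ms)}{4\sqrt\pi\,(is)^{3/2}},\qquad\rho(y)=\frac2{\sqrt\pi}\int_0^\infty e^{-t}\sqrt t\,\sqrt{1+\frac t{2iy}}\,\sd t .
\end{align}
From this integral, $|\rho-1|\le3/(8y)$ and $|\rho'|\le3/(8y^2)$. We introduce $u=\varepsilon\tau$, $\sigma=\varepsilon s$, $\theta=m(s-\tau)\ge0$ and $\mathcal A(\sigma)=\sigma^{-3/2}\rho(\sigma/\delta)$. Then $\sigma=u+\delta\theta$, and
\begin{align}
|\mathcal A(\sigma)-\sigma^{-3/2}|\le\tfrac38\delta\sigma^{-5/2},\qquad|\mathcal A'(\sigma)|\le\tfrac32\sigma^{-5/2}+\delta\sigma^{-7/2}.\label{eq:A}
\end{align}

Since $s=\tau+O(\tau^3)$, subtracting the inertial rate removes the singularity at $\tau=0$. What remains is
\begin{align}
\frac{\Gamma^n_a-\Gamma^n_0}{w\sqrt\varepsilon}=\re\frac{e^{-3\pi i/4}I}{2\sqrt\pi},\qquad I=\int_0^\infty e^{ixu}\left[\mathcal A(\sigma)e^{-i\theta}-\mathcal A(u)\right]\sd u .\label{eq:I}
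\end{align}
By Equation~\ref{eq:Fint}, the same expression with $I$ replaced by
\begin{align}
I_0=\int_0^\infty e^{ixu}u^{-3/2}\left(e^{-iu^3/12}-1\right)\sd u
\end{align}
equals $\re(F(x)-\sqrt x)$. We bound $I-I_0$ by splitting the integrals at $U=30$.

\paragraph{Short times.}
For the circle we use $y^4/12-y^6/360\le q(y)\le y^4/12$ and $1+y/2-y^2/8\le\sqrt{1+y}\le1+y/2$, together with $a^2\tau^2=2\delta u^2$. These give
\begin{align}
0\le\frac{u^3}{12}-\theta\le\delta u^5\left(\frac1{288}+\frac1{180k^2}\right).
\end{align}
For the line, the series of $\sinh$ gives $0\le\theta-u^3/12\le\delta u^5/479$ when $u\le U$. In both cases, therefore, $|\theta-u^3/12|\le\delta u^5/250$ and $\theta\le u^3/11$ on $[0,U]$. Apart from the factor $e^{ixu}$, the integrand of $I-I_0$ is
\begin{align}
&\left[\mathcal A(\sigma)-\mathcal A(u)\right]e^{-i\theta}+\left[\mathcal A(u)-u^{-3/2}\right]\left(e^{-i\theta}-1\right)\nonumber\\*
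&\qquad+u^{-3/2}\left(e^{-i\theta}-e^{-iu^3/12}\right).
\end{align}
By Equation~\ref{eq:A}, its modulus is at most $0.18\,\delta u^{1/2}+\delta^2u^{-1/2}/11+\delta u^{7/2}/250$. The integral of this over $[0,U]$ is below $4.0\cdot10^{-4}$.

\paragraph{Long times.}
Suppose that $\varphi'$ is nondecreasing and at least $\lambda>0$ on $[U,V]$. One integration by parts bounds $|\int e^{-i\varphi}\sd u|$ over any subinterval by $2/\lambda$. A second one gives van der Corput's estimate
\begin{align}
\left|\int_U^Vf\,e^{-i\varphi}\sd u\right|\le\frac2\lambda\left(|f(V)|+\int_U^V|f'|\,\sd u\right).\label{eq:vdc}
\end{align}
We apply this with $\varphi=\theta-xu$, which requires $s(\tau)$ to be convex.

For the line convexity holds everywhere, and we take $V=\infty$. For the circle we take $V=\varepsilon/\omega=k/\sqrt{2\delta}$, so that $y=\omega\tau\le1$. In this range $q\ge29y^4/360$, $q''\ge11y^2/12$ and $0\le q'\le y^3/3$. Hence $2qq''\ge q'^2$, so $\sqrt q$ is convex. Then $\omega s=(y^2+k^2q)^{1/2}$ is the Euclidean norm of two nonnegative convex functions, and is convex too.

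Convexity gives $\theta'\ge\theta(U)/U\ge74$ on $[U,V]$, so we may take $\lambda=50$. For $f=\mathcal A(\sigma)$, the bracket in Equation~\ref{eq:vdc} is at most $\int_U^\infty|\mathcal A'|\,\sd\sigma\le1.01\,U^{-3/2}$. This part contributes less than $2.5\cdot10^{-4}$.

Beyond $V$ on the circle we have $q(y)\ge0.08y^2$, and so $\sigma\ge0.28ku$. Integrating $|\mathcal A(\sigma)|$ over $u\ge V$ gives at most $14k^{-2}(2\delta)^{1/4}<0.3\cdot10^{-4}$.

Two terms remain on $[U,\infty)$. For $u^{-3/2}e^{ixu-iu^3/12}$, Equation~\ref{eq:vdc} with $\lambda=201$ gives less than $0.7\cdot10^{-4}$. The term $\mathcal A(u)-u^{-3/2}$ contributes less than $10^{-9}$.

Adding all contributions, $|I-I_0|<7.6\cdot10^{-4}$, which changes Equation~\ref{eq:I} by less than $2.2\cdot10^{-4}$. The inertial rate is $w\sqrt{Q(1+Q/2m)}$ for $Q>0$ and zero otherwise. It differs from $w\sqrt\varepsilon\,\re\sqrt x$ by less than $3\cdot10^{-6}w\sqrt\varepsilon$. This proves Equation~\ref{eq:orbit}.

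\section{Evaluation of the accelerated decay rate}

For all three nuclei considered below,
\begin{align}
\varepsilon\approx2.84\text{ eV}\cdot\left(\frac a{10^{20}\ms}\right)^{2/3}.
\end{align}
We evaluate Equation~\ref{eq:main} using the series in Equation~\ref{eq:series}. At larger arguments we expand around tabulated Airy values using Equation~\ref{eq:ode}. The tables list $\re F(z/\varepsilon)$, so that each entry can be checked.

The maximal LHC and FCC accelerations are those of \cite{BV3}, rescaled by the square of the charge-to-mass ratio of the fully stripped ion. Lower values correspond to lower beam energies. The smallest value we use, $2\cdot10^{18}\ms$, corresponds to $\gamma\approx250$ in the LHC.

The errors we quote combine Equations~\ref{eq:main} and~\ref{eq:orbit}, treating the two small corrections as independent. They apply for the stated values of $Q$, $\Gamma_n$ and $\Gamma_\gamma$. For the following further effects we give estimates, not bounds.

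First, magnetic moments and Thomas precession shift $Q$ by a few times $a$. This is small on the relevant scale, since $a/\varepsilon\approx\sqrt{2\varepsilon/m}\approx10^{-4}$ at the LHC. The rest-frame electric field gives less than $10^{-2}$ eV of dipole energy per $e\,$fm, so its mixing of compound levels is also negligible.

Second, the returning neutron can scatter off the daughter without forming the level. For a background scattering length $b$, summing repeated scatterings replaces $F$ by $F/(1+ib\sqrt{2\mu\varepsilon}\,F)$. For $b=10$ fm this changes the neutron rate by up to about $0.4$ percent at the LHC and 1 percent at the FCC.

Third, resonance energies are measured in neutral atoms. In a bare nucleus $Q$ differs by the isotope shift of the total electron binding energy. We estimate this as $0.2$ eV per $\text{fm}^2$ of change in the mean square charge radius for cadmium and tellurium, and $0.6$ eV per $\text{fm}^2$ for samarium. Typical changes are of order $0.1\text{ fm}^2$. Features of the rate move as $a\propto Q^{3/2}$, so they shift by a few percent for samarium and tellurium, and by perhaps 20 percent for cadmium. We avoid actinides, where the shift can be comparable to $Q$.

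\section{Neutron-dominated decay: $^{153}\text{Sm}$}

We begin with a level for which neutron emission is the main decay mode, so that the total rate responds strongly. The resonance of neutrons on samarium-152 at $8.036$ eV has $\Gamma_n=0.130$ eV and $\Gamma_\gamma=0.071$ eV \cite{Bernabei}. In the center-of-mass frame $Q=7.98$ eV.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
$a$ ($\text{m}/\text{s}^2$)&$\varepsilon$ (eV)&$\re F$&$\Gamma^n_a/\Gamma^n_0$&$\Gamma_a/\Gamma_0$\\\hline
$5.0\cdot10^{19}$&1.79&2.071&0.980&0.987\\
$2.0\cdot10^{20}$&4.50&1.455&1.093&1.060\\
$3.0\cdot10^{20}$ (LHC)&5.90&1.204&1.035&1.022\\
$4.0\cdot10^{21}$ (FCC)&33.2&0.325&0.663&0.782
\end{tabular}
\caption{Relative decay rates of the samarium-153 level. The relative error in the last column is below $0.3$ percent.}
\label{tab:sm}
\end{table}

Table~\ref{tab:sm} shows that the total rate drops by $1.3\pm0.3$ percent at $5\cdot10^{19}\ms$. This acceleration is 7600 times smaller than that needed for a 1 percent change in thorium-229m. At about 80 percent of the maximal LHC beam energy the rate is 6 percent above its value at rest. At the FCC it would be 22 percent below.

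\section{Suppressed emission: $^{124}\text{Te}$}

Next we take a level that the LHC brings close to the deep minimum of $\re F(x)/\sqrt x$. For the $2.33$ eV resonance of neutrons on tellurium-123 we use the rounded values $Q=2.32$ eV, $\Gamma_n=10.4$ meV and $\Gamma_\gamma=104$ meV \cite{Atlas}.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
$a$ ($\text{m}/\text{s}^2$)&$\varepsilon$ (eV)&$\re F$&$\Gamma^n_a/\Gamma^n_0$&$\Gamma_a/\Gamma_0$\\\hline
$7.8\cdot10^{18}$&0.518&2.083&0.984&0.999\\
$3.2\cdot10^{20}$ (LHC)&6.16&0.409&0.666&0.970\\
$4.3\cdot10^{21}$ (FCC)&34.8&0.239&0.927&0.993
\end{tabular}
\caption{Relative decay rates of the tellurium-124 level. The relative error in the neutron rate is below $0.3$ percent.}
\label{tab:te}
\end{table}

At full LHC energy the neutron emission rate is reduced by one third and the total rate by 3 percent (Table~\ref{tab:te}). Because this point lies near a minimum, the prediction is insensitive to the precise values of $a$ and $Q$. The change in the neutron rate already exceeds 1 percent at $7.8\cdot10^{18}\ms$.

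\section{Decay at threshold: $^{114}\text{Cd}$}

The last benchmark is the level responsible for the large thermal capture cross section of cadmium-113. We use the rounded values $Q=0.177$ eV, $\Gamma_n=0.65$ meV and $\Gamma_\gamma=113$ meV \cite{Atlas}. The total width is comparable to $Q$, so the complex argument in Equation~\ref{eq:main} is essential. Radiative decay dominates, and the quantity of interest is the neutron rate.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
$a$ ($\text{m}/\text{s}^2$)&$\varepsilon$ (eV)&$\re F$&$\Gamma^n_a/\Gamma^n_0$\\\hline
$2.0\cdot10^{18}$&0.209&0.843&0.905\\
$1.0\cdot10^{19}$&0.611&0.408&0.750\\
$3.2\cdot10^{20}$ (LHC)&6.16&0.228&1.33\\
$4.3\cdot10^{21}$ (FCC)&34.8&0.214&2.96
\end{tabular}
\caption{Relative neutron emission rate of the cadmium-114 level. The relative error is below $0.8$ percent.}
\label{tab:cd}
\end{table}

Table~\ref{tab:cd} shows a reduction of $9.5\pm0.7$ percent at $2\cdot10^{18}\ms$, which is more than five orders of magnitude below the acceleration needed for thorium. Within the energy range of the LHC the rate first falls by a quarter and then rises to a third above its value at rest. At the FCC it would triple.

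\section{Conclusions}

For neutron emission near threshold, the effect of acceleration is governed by the energy $\varepsilon\approx(ma^2/2)^{1/3}$. At the LHC this is about 6 eV, four orders of magnitude above $a$ itself and comparable to the energies of known resonances. The acceleration sufficient for a percent-level change in a nuclear decay thereby drops from $3.8\cdot10^{23}\ms$ to $5\cdot10^{19}\ms$ for a total rate, and to $2\cdot10^{18}\ms$ for a partial rate. Circular and linear motion give the same rates to well within the size of the effect.

The quantity that changes is the same detector response as in \cite{BV3}. As with the leading correction for thorium, the change does not come from the Planck factor, which is negligible at these accelerations. Observing it would test the dependence of decay on proper acceleration, but would not measure the Unruh temperature.

We have shown that existing accelerations suffice, but we have not designed an experiment. The levels live for a few femtoseconds, or a few millimeters of flight at the LHC, so they must be produced inside a bending magnet. Tellurium-124 and cadmium-114 have stable ground states, and the levels could in principle be photoexcited in the stored beam, along the lines discussed in \cite{GammaFactory}. One would then count neutron and radiative decays. However, a relative beam energy spread of $10^{-4}$ covers about a keV of excitation energy, and hence many resonances. Isolating a single level is the main open problem.

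Finally, Equation~\ref{eq:orbit} also applies below threshold. A level bound by an energy $\varepsilon$ emits no neutrons at rest, but acquires the rate $0.022\,w\sqrt\varepsilon$ under acceleration. A nucleus with such a level, well separated from its neighbors, would offer a decay channel that only acceleration opens.

\end{document}
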